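\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{remark}{\sc Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Which Pay Laws Can Close a Wage Gap?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent I study all laws that restrict how many workers of each group a firm may employ at each wage. If a law lets a firm pay all its employees the same wage, its effect on workers' payoffs is at most of order $1/n$ when $n$ firms compete. More generally, competition reduces every regular law to its convex hull, which has a nonempty core and acts as a self-financing tax. One law closes the gap completely: each wage level in each firm must mirror the labor force. With identical firms, it determines wages uniquely and causes no segregation or loss of output. The same wage formula holds, up to the usual markdown, under monopsony.
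\end{abstract}

\section*{Introduction}

\begin{flushright}
\begin{quote}
``Each Member State shall ensure that the principle of equal pay for male and female workers for equal work or work of equal value is applied.''
\end{quote}
Treaty on the Functioning of the European Union, Article 157(1)
\end{flushright}

A government that wants to close a wage gap can read a firm's payroll, but it cannot see what each worker is worth to the firm. Gentile Passaro, Kojima, and Pakzad-Hurson (2026), henceforth GKP, show how regulation can then backfire. Under ``equal pay for similar work'' (EPSW), two competing firms each specialize in one group, and the gap moves in favor of the larger group. Evidence from Chile agrees. Their analysis leaves open whether some other law would succeed, and they end by asking about complementary policies and about evasion through the redesign of jobs.

This paper treats the law as the unknown. A law is any set of permitted payrolls, where a payroll records how many workers of each group a firm employs at each wage. I use GKP's solution concept, the core, but allow any number of groups and firms, arbitrary distributions, firms with different technologies, and workers with preferences over firms. There are four main results.

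First, \emph{no equal pay law can close the gap in a competitive market}. Suppose only that it is legal to pay every employee the same wage. This is true of EPSW, of its group-blind version, and of any cap on a firm's mean or median gap. If productivity is at most $\bar v$ and $n$ firms operate each technology, workers' payoffs differ from their unregulated values by at most $2\bar v/n$ on average (Theorem \ref{t1}). The constant 2 is the best possible, and a converse identifies exactly which regular laws are powerless in large markets.

Second, \emph{every regular law acts as a tax} (Theorem \ref{t2}). When firms are many, or can create job titles freely, only the convex hull of the law matters. Under the hull the core is nonempty, and it coincides with the competitive outcomes under taxes that depend on group and wage, raise no net revenue, and collect nothing on net from any legal payroll.

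Third, \emph{there is a law that works}. The \emph{parity law} requires the employees at each wage to reflect the composition of the labor force. It refers only to population shares. With two or more identical firms, every core outcome pays a worker at quantile $q$ of her own group the population average of the groups' productivities at quantile $q$ (Theorem \ref{t3}). All groups then have the same wage distribution, no firm is segregated, no output is lost, and firms earn no rents. Parity is essentially the weakest law that guarantees equal distributions.

These results answer both of GKP's questions within the model. EPSW alone is powerless in a large market, and so is a hiring quota alone in GKP's environment. Imposed together, they have the parity law as their convex hull. Job titles, which let firms escape EPSW, turn the combined policy into exactly the parity law.

Fourth, \emph{the wage formula survives monopsony}. When firms differ in productivity and attractiveness and face upward-sloping labor supply, the parity law has a unique equilibrium, in which each firm applies its usual markdown to the same quantile average (Theorem \ref{t4}).

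\subsection*{Related Literature}

The closest work is GKP. Their 2023 working paper also finds that a group-blind EPSW can reduce the gap, and Theorem \ref{t1} shows that this effect vanishes as firms multiply. Kojima and Pakzad-Hurson (2025) show that the Bertrand outcome survives a requirement that wages rise with productivity. Bhaskar, Manning, and To (2002) and Kaas (2009) study equal pay with differentiated employers. That competition turns prejudice into segregation goes back to Becker (1957). Welch (1976) studies quotas combined with equal pay, and Coate and Loury (1993) and Moro and Norman (2003) study quotas when skills are endogenous. Each of these papers examines particular policies. To my knowledge, the problem has not been treated for arbitrary laws.

In job matching (Kelso and Crawford, 1982), Kojima, Sun, and Yu (2020) and Jalota, Ostrovsky, and Pavone (2022) study constraints on whom a firm hires. The constraints here also involve wages, so utility is not freely transferable and existence does not follow from maximizing surplus. My fixed-point argument is in the spirit of Che, Kim, and Kojima (2019), and the limit result is in the spirit of Debreu and Scarf (1963). The idea that a constraint acts as a tax is familiar in specific settings (Holland, Hughes, and Knittel, 2009; Ikegami et al., 2022).

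The quantile average is the one-dimensional Wasserstein barycenter (Agueh and Carlier, 2011), which Carlier and Ekeland (2010) connect to markets for teams. Chzhen et al.\ (2020) and Le Gouic, Loubes, and Rigollet (2020) show that it is the least-squares predictor under demographic parity, and the former illustrate it with salaries. There, a statistician chooses the formula and must know the distributions. What is new here is that competition produces it uniquely, under a law that does not use them. Strack and Yang (2025) impose a parity constraint on a monopolist's prices and find that the seller pairs consumers non-assortatively and excludes some of them. In Theorems \ref{t3} and \ref{t4}, pairing is assortative and no productive worker is shut out.

\section{Competitive Model}

\subsection{Model Description}

There are a finite set $G$ of at least two groups and a finite set $J$ of technologies. Each technology is operated by $n\ge2$ firms with constant returns to scale. There is a unit mass of workers, with types
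\[
x=(g,(v_j)_{j\in J},(d_j)_{j\in J})\in X:=G\times[0,\bar v]^J\times[0,\bar v]^J .
\]
If a firm with technology $j$ employs this worker at wage $w\geq 0$, it earns $v_j-w$ and she gets $u=w-d_j$. An unemployed worker gets $u=0$. As in GKP, the productivity $v_j$ is net of any employer bias. A \emph{market} consists of $\bar v$ and a distribution $\rho$ on $X$, with fixed group shares $m_g>0$.

A market is \emph{homogeneous} if there is one technology and $d=0$. In that case $u$ is the wage, $F_g$ denotes the productivity distribution of group $g$, and $Q_g$ is its quantile function. GKP's static model is a homogeneous market with two groups, two firms, and densities bounded away from zero and infinity.

A \emph{workforce} for technology $j$ is a finite measure on $\{(x,w):w\ge d_j\}$ with a finite wage bill. Its \emph{payroll} $\mu$ is its marginal on $(g,w)$. Write $\mu_g$ for the measure of wages in group $g$ and $|\mu|$ for total mass. A payroll
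\begin{itemize}
\item is \emph{flat} if all its wages are equal;
\item is \emph{single-group} if all its workers belong to one group;
\item is \emph{representative} if $|\mu_g|=m_g|\mu|$ for all $g$;
\item satisfies \emph{parity} if $\mu_g=m_g\nu$ for all $g$, for one measure $\nu$ on wages.
\end{itemize}
A \emph{law} is a set $L$ of payrolls, called legal, that contains the empty payroll. EPSW permits the payrolls that are flat or single-group. The \emph{parity law} permits those that satisfy parity. A law is \emph{regular} if:
\begin{itemize}
\item[(R1)] every nonnegative multiple of a legal payroll is legal;
\item[(R2)] raising all wages in a legal payroll by the same amount keeps it legal;
\item[(R3)] a payroll that is a weak limit of legal payrolls is legal.
\end{itemize}
EPSW, parity, minimum wages, and floors on a group's share of employment or of jobs in each pay bracket relative to the firm's top wage are natural candidates; the first three, and floors on employment shares, are regular. Caps on a firm's mean gap are not, because a vanishing mass of huge salaries can repair an average. I assume regularity only where stated.

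An \emph{allocation} $\lambda=(\lambda_j)_{j\in J}$ gives a workforce to each technology, with marginals on $X$ summing to at most $\rho$. It induces a distribution $\sigma$ of $(x,u)$ over all workers, and $\E$ denotes expectation under $\sigma$. Let $\Pi_j=\int(v_j-w)\,d\lambda_j$ and $\Pi=\sum_j\Pi_j$. An \emph{outcome} is an allocation together with a division of each $\lambda_j$ into $n$ workforces with legal payrolls, one for each firm.

A \emph{bid} for technology $j$ is a measure $\gamma$ on triples $(x,u,w)$ whose $(x,u)$-marginal is at most $\sigma$, whose payroll is legal, and under which $w\ge u+d_j$. Thus a bid recruits from the whole population and leaves no recruit worse off. Its profit is $\int(v_j-w)\,d\gamma$. An outcome is in the \emph{core} if no firm has a bid that earns more than its current profit.

Let $D_j(\sigma)\ge0$ be the supremum of profit over bids for technology $j$. A firm's own workforce is a bid, so an outcome is in the core if and only if each firm with technology $j$ earns exactly $D_j(\sigma)$. In the core, therefore,
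\begin{equation}\label{eqp}
D_j(\sigma)=\Pi_j/n .
\end{equation}

\begin{remark}\rm
Equation \eqref{eqp} extends GKP's Equal Profit Condition. GKP require a strict raise to poach a worker, which gives the same core under (R2). I allow identical workers to be paid differently, as in the extension noted in their Remark 1.
\end{remark}

Without a law, Bertrand competition gives each worker $u^*:=\max\{0,\max_j(v_j-d_j)\}$. The surplus lost in an allocation is $\ell:=\E[u^*]-\sum_j\int(v_j-d_j)\,d\lambda_j\ge0$, so
\begin{equation}\label{acct}
\E[u^*-u]=\Pi+\ell .
\end{equation}
I measure the total effect of a law by $\Delta:=\E|u-u^*|+\ell$.

\subsection{Results}

All proofs are in the appendix.

\subsubsection{Core with Equal Pay Laws}

A law that only demands equal pay has no objection to a flat payroll. This fact alone limits what it can do.

\begin{theorem}\label{t1}~
\begin{enumerate}
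\item If a law permits every flat payroll, then in every market every core outcome satisfies
\[
\Delta\le 2\bar v/n .
\]
If it permits every flat single-group payroll, then $\Delta\le2|G|\bar v/n$.
\item If a law satisfies (R1) and (R3) and forbids some flat single-group payroll, then there are a market and an $\varepsilon>0$ such that $\Delta\ge\varepsilon$ in every outcome, for every $n$.
\end{enumerate}
\end{theorem}

A firm can always name one wage and hire everyone who would accept it and is worth it. If many workers are substantially underpaid, some such wage earns more than a $1/n$ share of industry profit. So little underpayment survives. Since firms do not make losses, little overpayment survives either.

In a homogeneous market with groups $A$ and $B$, the gap in average pay therefore stays within $2\bar v/(n\min_g m_g)$ of its unregulated value. A law with a lasting effect must forbid some firm that pays all its workers equally.

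\begin{remark}\rm\label{sharp}
The constant 2 cannot be lowered. For every $n$ there are a law permitting all flat payrolls and a homogeneous market with $\bar v=1$ in which a core outcome has $\Delta=2/(n+2)$.
\end{remark}

The bound says nothing useful about two firms. The first part of the next result shows that GKP's conclusion for that case holds for every law that exempts segregated firms. Its proof builds on their equal-profit argument. The second part shows that quotas on headcounts are also ineffective.

\begin{proposition}\label{p1} Consider a core outcome of a homogeneous market.
\begin{enumerate}
\item Let $G=\{A,B\}$ with $m_A\ge m_B$, let $n=2$, and let the law permit every single-group payroll. Then the average pay of $A$ minus that of $B$ exceeds its unregulated value by $\frac{\Pi}{2}\big(\frac1{m_B}-\frac1{m_A}\big)\ge0$.
\item Let the law permit every representative payroll, and let $0$ be in the support of each $F_g$. Then $w=v$ for almost every worker.
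\end{enumerate}
\end{proposition}

\subsubsection{Core with an Arbitrary Law}

The \emph{hull} $\bar L$ of a regular law consists of the payrolls $\int\mu\,\theta(d\mu)$, where $\theta$ is a finite measure on legal payrolls of mass one. It is the smallest regular law that contains $L$ and is closed under sums (Lemma \ref{hull}). Call a regular law \emph{convex} if it is closed under sums, so that $\bar L=L$.

The hull contains the total payroll of any collection of compliant firms. It is also the law that a single firm faces if $L$ is enforced separately within each job title and titles, possibly a continuum of them, can be assigned at will. The hull of EPSW permits everything.

An allocation $\lambda$ is a \emph{tax equilibrium} of $L$ if there are nondecreasing functions $c_{jg}:\R_+\to[-\infty,\bar v]$ such that, with $t_j(g,w):=c_{jg}(w)-w$, the following hold for every $j$:
\begin{itemize}
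\item[(T1)] $v_j\le c_{jg}(u+d_j)$ for $\sigma$-almost every worker, with equality $\lambda_j$-almost everywhere;
\item[(T2)] $\int t_j\,d\mu\le0$ for every $\mu\in L$;
\item[(T3)] the payroll of $\lambda_j$ lies in $\bar L$, and $\int t_j\,d\lambda_j=0$.
\end{itemize}
Here $t_j$ is a tax, and $c_{jg}(w)$ is the cost of a job inclusive of tax.\footnote{Costs are capped at $\bar v$ because no worker is worth more. By (T1), the value $-\infty$ occurs only at wages that almost no member of the group would accept.} Condition (T1) says that each employee is worth exactly her cost, and that no firm gains by recruiting anyone. Conditions (T2) and (T3) say that no legal payroll would owe net tax, and that the tax finances itself.

\begin{theorem}\label{t2} Fix any market and any regular law $L$.
\begin{enumerate}
\item A tax equilibrium exists.
\item If $L$ is convex, then for every $n\ge2$ the core is nonempty, and an outcome is in the core if and only if its allocation is a tax equilibrium. All firms earn zero profit.
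\item For any sequence of core outcomes with $n\to\infty$, the allocations have a weakly convergent subsequence, and every limit is a tax equilibrium.
\end{enumerate}
\end{theorem}

The laws $L$ and $\bar L$ have the same tax equilibria. Hence whatever distinguishes a law from its hull disappears with entry or with job titles. The rents that EPSW creates in GKP are of this kind. What remains is a transfer among workers, and (T2) determines which transfers a law can support.

The tax is read off the outcome: $c_{jg}(w)$ is the productivity of the best member of group $g$ who would join technology $j$ at wage $w$. If some legal payroll owed positive tax, a firm could run a small copy of it, staff each job with the best available worker, and make a profit. Part 3 does not claim that a nonconvex law has a nonempty core for finite $n$.

\subsubsection{Core with Parity}

The parity law is regular and convex. By Theorem \ref{t2}, it has a nonempty core in every market, and in every outcome all groups have the same employment rate and wage distribution. The remaining question is what this costs. In a homogeneous market, define
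\[
\bar Q(q):=\sum_{g}m_gQ_g(q).
\]
An allocation pays \emph{rank-average wages} if, within each group $g$, the pair $(v,w)$ is distributed as $(Q_g(q),\bar Q(q))$ with $q$ uniform on $(0,1)$. The unemployed count as having $w=0$.

\begin{theorem}\label{t3} Consider homogeneous markets and any $n\ge2$.
\begin{enumerate}
\item Under the parity law the core is nonempty, and an outcome is in the core if and only if it pays rank-average wages. In the core, almost every worker with $v>0$ is employed, firms earn zero profit, and every group's average pay is $\E[v]$.
\item Let $L$ be any regular law that permits flat representative payrolls. Every tax equilibrium of $L$ whose total payroll satisfies parity pays rank-average wages.
\item Let $L$ satisfy (R1), and suppose that in every homogeneous market the total payroll of every core outcome satisfies parity. Then every legal payroll with bounded wages satisfies parity.
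\end{enumerate}
\end{theorem}

Under parity, a firm hires bundles of workers who share a wage and reflect the population. A firm whose bundle contains a weaker worker than a lower-paid member of the same group would replace her, so bundles consist of workers of equal rank. Competition then bids each bundle's wage up to its average productivity. Part 2 shows that these wages are not special to this law. Part 3 shows that parity in the aggregate can be guaranteed only by demanding it of each firm.

For example, let two thirds of workers be men with productivity uniform on $[0,1]$, and let women's productivity be uniform on $[0,0.7]$. Everyone at rank $q$ earns $0.9q$. The law acts as a tax of $1/9$ on men's wages and a subsidy of $2/9$ on women's, although the regulator knows neither distribution.

Two consequences follow from the formula. First, the law cannot backfire on a group whose quantile function lies below the others: almost every member weakly gains. Second, suppose that true output $y$ has the same atomless distribution in all groups, and that employers value it at $v=b_g(y)$ for strictly increasing functions $b_g$ that reflect bias. Then the wage is $\sum_h m_hb_h(y)$ in every group. The law delivers equal pay for equal output without anyone having to verify output.

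Now combine EPSW with a quota that requires a representative workforce. The resulting law $L^\circ$ permits exactly the flat representative payrolls. It is regular, and its hull is the parity law.

\begin{corollary}\label{c1} In a homogeneous market under $L^\circ$, all groups have the same wage distribution in every outcome, and core outcomes converge weakly to rank-average wages as $n\to\infty$. If each $F_g$ has a density bounded away from zero on $[0,\bar v]$, the core is nonempty for every $n\ge2$.
\end{corollary}

With free job titles, the combined policy gives rank-average wages already at $n=2$, provided both rules apply within each title. If the quota applies only to the firm as a whole, titles make every representative payroll legal, and Proposition \ref{p1} applies instead.

\section{Monopsony Model}

\subsection{Model Description}

I now give firms wage-setting power, using the constant-elasticity form of the logit model of Card et al.\ (2018). Each $F_g$ is atomless, and a worker is identified by her group $g$ and her rank $q\in(0,1)$. There are finitely many types $j$ of firm, each a unit continuum of small firms, with efficiency $z_j>0$ and attractiveness $a_j>0$. Worker $(g,q)$ produces $z_jQ_g(q)$ at a firm of type $j$.

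A firm of type $j$ chooses a possibly random wage offer $\omega_j(dw\mid g,q)$ for each worker. An offer of zero amounts to no offer. Workers have private tastes over firms, so an offer $w$ is accepted at rate $a_jw^\eta/\Lambda(g,q)$, where $\eta>0$ and
\begin{equation}\label{index}
\Lambda(g,q)=b+\sum_ja_j\int w^\eta\,\omega_j(dw\mid g,q).
\end{equation}
The constant $b>0$ is the weight of nonemployment. A firm employs everyone who accepts, and its payroll in group $g$ is
\begin{equation}\label{pay}
\mu_g(dw)=m_ga_jw^\eta\int_0^1\frac{\omega_j(dw\mid g,q)}{\Lambda(g,q)}\,dq .
\end{equation}
An \emph{equilibrium} consists of offer rules and a finite $\Lambda$ satisfying \eqref{index}, such that each rule maximizes profit among rules with a legal payroll, taking $\Lambda$ as given. Without a law, the equilibrium offer is $\kappa z_jQ_g(q)$, where $\kappa:=\eta/(1+\eta)$.

\subsection{Results}

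Firms could now comply with parity by pairing workers of different ranks or by withholding offers. In equilibrium they do neither.

\begin{theorem}\label{t4}
Under the parity law there is a unique equilibrium, up to null sets. A firm of type $j$ offers worker $(g,q)$ the wage $\kappa z_j\bar Q(q)$.
\end{theorem}

Each firm thus offers a worker the population average of what it would have offered at her rank without the law. Among employed workers of any group and rank, the share at firms of type $j$ is proportional to $a_jz_j^\eta$, as it is without the law. Members of a group whose quantile function lies below the others receive weakly better offers from every firm and are weakly more likely to work. Because participation responds to wages, total output can change. As $b\to0$, employment, output, and each firm's profit have the same limits with and without the law.

\section{Conclusion}

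In a competitive labor market, rules that only compare the wages of coworkers cannot close a wage gap. A law has a lasting effect through its convex hull, which works as a tax on some jobs and a subsidy on others. Tying representation to each wage level produces the tax that equalizes wage distributions, and it needs no information on productivity.

The analysis has limits. Theorem \ref{t1} assumes frictionless competition, and equal pay laws can matter when frictions are strong, as in GKP's search model. The parity law requires correct population shares and firms large enough to be treated as divisible. If groups differ in comparative advantage or in their tastes for firms, it still closes the gap but can destroy surplus. Finding the least costly law for such markets, and allowing for investment in skills, are open problems.

\appendix
\section{Proofs}

Convergence of measures is weak convergence, tested against bounded continuous functions. The wage bill is lower semicontinuous under it. I write $y_+=\max\{y,0\}$, and $\delta_z$ for a unit mass at $z$. In homogeneous markets I drop the index $j$.

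\subsection*{Proof of Theorem \ref{t1}}

\textbf{Part 1.} Let $k=1$ if all flat payrolls are legal, and $k=|G|$ if all flat single-group payrolls are. Fix $j$ and $w\in[0,\bar v]$. The workers with $u+d_j\le w\le v_j$ can be hired at wage $w$ through $k$ bids, one for each group in the second case. By \eqref{eqp},
\[
\E\big[(v_j-w)\,\mathbf 1\{u+d_j\le w\le v_j\}\big]\le k\Pi_j/n .
\]
Integrating over $w\in[0,\bar v]$ gives $\frac12\E[(v_j-d_j-u)_+^2]\le k\bar v\,\Pi_j/n$. Since $u\ge0$, we have $(u^*-u)_+=\max_j(v_j-d_j-u)_+$. Summing over $j$ and using Jensen's inequality,
\[
\E[(u^*-u)_+]\le\sqrt{2k\bar v\,\Pi/n}.
\]
By $|y|=2y_+-y$ and \eqref{acct},
\[
\Delta=2\,\E[(u^*-u)_+]-\Pi\le2\sqrt{(2k\bar v/n)\,\Pi}-\Pi\le2k\bar v/n .
\]

\noindent\textbf{Part 2.} By (R1), some $\delta_{(g,w_0)}$ is illegal, and by (R3) we may take $w_0>0$. Let there be one technology. Members of $g$ have $(v,d)=(w_0,0)$, and all others have $(v,d)=(0,w_0)$. Then $\ell$ equals $w_0$ times the combined mass of unemployed members of $g$ and employed nonmembers.

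Suppose $\Delta\to0$ along a sequence of outcomes, with total payrolls $H_k$. Let $\psi$ equal $|w-w_0|$ on group $g$ and $1$ on other groups. Then $|H_k|\to m_g$ and $\int\psi\,dH_k\to0$. In each outcome, some firm has a nonzero payroll $\mu_k$ with $\int\psi\,d\mu_k/|\mu_k|\le\int\psi\,dH_k/|H_k|$. Hence $\mu_k/|\mu_k|\to\delta_{(g,w_0)}$, contradicting (R1) and (R3). \qed

\subsection*{Proof of Remark \ref{sharp}}

Let $\alpha=2/(n+2)$, and let $v$ be uniform on $[\alpha,1]$ in every group. Each firm hires $1/n$ of every type at wage $v-\alpha$, and earns $\alpha/n$. The law permits this one payroll and all flat payrolls. In any bid, a recruit at wage $w$ has $v\le w+\alpha$. So a bid with the first payroll earns at most $\alpha/n$, and a flat bid earns at most $\alpha^2/(2(1-\alpha))=\alpha/n$. The outcome is in the core, and $\Delta=\alpha$. \qed

\subsection*{Proof of Proposition \ref{p1}}

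\textbf{Part 1.} Let $U_g=\E[(v-w)_+\mathbf 1\{\text{group }g\}]$. Bidding for the underpaid members of $g$ at their current pay gives $U_g\le\Pi/2$. By \eqref{acct},
\[
\Pi\le\E[v-w]\le U_A+U_B\le\Pi .
\]
So $w\le v$ almost surely and $U_g=\Pi/2$. Average pay in group $g$ thus falls short of average productivity by $\Pi/(2m_g)$.

\medskip\noindent\textbf{Part 2.} Bidding for everyone at current pay gives $\Pi+\ell\le D=\Pi/n$, so $D=\E[v-w]=0$. Now bid, at current pay, for the half of each group with the highest $v-w$. This earns strictly more than $\frac12\E[v-w]=0$ unless $v-w$ is almost surely a constant $\alpha_g$ within each group. Since $w\ge0$ and $0$ is in the support of $F_g$, each $\alpha_g\le0$. Since $\sum_gm_g\alpha_g=0$, each $\alpha_g=0$. \qed

\subsection*{Proof of Theorem \ref{t2}}

The proof uses three lemmas. Throughout, $L$ is regular.

\begin{lemma}\label{hull}
$\bar L$ is regular, contains $L$, and is closed under sums. If $L$ is closed under sums, then $\bar L=L$.
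\end{lemma}

\begin{proof}
Let $L^1$ be the set of legal payrolls of mass one, a subset of the Polish space of probability measures on $G\times\R_+$. By (R3), it consists of the elements of its closure that have a finite wage bill, so it is Borel. That $\bar L$ contains $L$, is closed under sums, and satisfies (R1) and (R2) is immediate.

For (R3), let $H_k=\int\mu\,\theta_k(d\mu)$ converge to a payroll $H$. The masses $|\theta_k|=|H_k|$ are bounded. By tightness, there are compact sets $E_i$ with $H_k(E_i^c)\le4^{-i}$ for all $k$. By Markov's inequality, the compact set $\{\mu:\mu(E_i^c)\le2^{-i}\text{ for all }i\ge i_0\}$ carries all but $2^{1-i_0}$ of the mass of each $\theta_k$. So a subsequence of $\theta_k$ converges to some $\theta$ on the closure of $L^1$, and $H=\int\mu\,\theta(d\mu)$. As $H$ has a finite wage bill, so does $\theta$-almost every $\mu$. Thus $\theta$ is concentrated on $L^1$, and $H\in\bar L$.

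Finally, every $\theta$ is a limit of finitely supported measures on $L^1$. So every element of $\bar L$ is a limit of finite sums of legal payrolls, and the last claim follows from (R3).
\end{proof}

Given $\sigma$, let $c^\sigma_{jg}(w)$ be the essential supremum of $v_j$ over members of $g$ with $u+d_j\le w$, and $-\infty$ if they have measure zero. This function is nondecreasing. Put $t^\sigma_j(g,w)=c^\sigma_{jg}(w)-w$.

\begin{lemma}\label{cost}
(i) $v_j\le c^\sigma_{jg}(u+d_j)$ holds $\sigma$-almost everywhere. (ii) If $\sigma_k\to\sigma$ and $D_j(\sigma_k)\to0$, then $\int t^\sigma_j\,d\mu\le0$ for all $\mu\in\bar L$.
\end{lemma}

\begin{proof}
(i) Fix $g$ and a rational $z$, and let $I=\{w:c^\sigma_{jg}(w)\le z\}$, an initial interval. For each $w\in I$, the members of $g$ with $v_j>z$ and $u+d_j\le w$ form a null set. By countable additivity, so do those with $v_j>z$ and $u+d_j\in I$. Take the union over $z$.

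(ii) Since $t_j^\sigma$ is bounded above, it suffices by Tonelli's theorem to treat $\mu\in L$ of mass one. Suppose $\int t^\sigma_j\,d\mu>0$, and fix $h>0$ with $\int t^\sigma_j\,d\mu>2h$. Let $Z$ be the finite set of integer multiples of $h$ in $[-h,\bar v]$.

Consider each $g$ and $z\in Z$ for which the members of $g$ with $v_j>z$ have positive $\sigma$-measure. Let $r(g,z)$ be the essential infimum of $u+d_j$ among them, and define the pool
\[
P(g,z)=\{\text{members of }g\text{ with }v_j>z\text{ and }u+d_j<r(g,z)+h\}.
\]
There are finitely many pools, and each is open and has positive $\sigma$-measure. So there is $\varepsilon>0$ such that every pool has $\sigma_k$-measure at least $\varepsilon$ for all large $k$.

For $\mu$-almost every job $(g,w)$ we have $c^\sigma_{jg}(w)\ge0$. Let $z$ be the largest element of $Z$ strictly below $c^\sigma_{jg}(w)$. Then $z\ge c^\sigma_{jg}(w)-h$ and $r(g,z)\le w$. So every member of $P(g,z)$ accepts wage $w+h$ and yields profit at least $t^\sigma_j(g,w)-2h$.

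Take the payroll $\varepsilon\mu$ and raise all its wages by $h$. The result is legal by (R1) and (R2). Fill each job from its pool, in proportion to $\sigma_k$. The jobs have total mass $\varepsilon$ and each pool has mass at least $\varepsilon$, so the recruits have measure at most $\sigma_k$. This is a bid, so $D_j(\sigma_k)\ge\varepsilon(\int t_j^\sigma\,d\mu-2h)>0$ for all large $k$, a contradiction.
\end{proof}

\begin{lemma}\label{limit}
Let $\rho_k\to\rho$ be distributions on $X$, and let $\lambda^k$ be an allocation for $\rho_k$ with payoff distribution $\sigma_k$. Suppose each $\lambda^k_j$ has its payroll in $\bar L$, total profit is nonnegative, and $D_j(\sigma_k)\to0$ for all $j$. Then $(\lambda^k)$ has a convergent subsequence, and every limit is a tax equilibrium for $\rho$.
\end{lemma}

\begin{proof}
Wage bills are at most $\bar v$, so the sequence is tight. A limit $\lambda$ is an allocation for $\rho$. Its payrolls lie in $\bar L$ by Lemma \ref{hull}, and $\Pi\ge0$ by lower semicontinuity of the wage bill. Its payoff distribution $\sigma$ is the limit of $\sigma_k$ along the subsequence.

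Take $c=c^\sigma$. Lemma \ref{cost} gives (T2), the inequality in (T1), and
\[
\Pi_j=\int(v_j-w)\,d\lambda_j\le\int t^\sigma_j\,d\lambda_j\le0\qquad\text{for each }j.
\]
Since $\Pi\ge0$, both inequalities are equalities for each $j$. This gives the equality in (T1), and (T3).
\end{proof}

\noindent\textbf{Part 3.} In the core, $0\le D_j=\Pi_j/n\le\bar v/n$, and each $\lambda_j$ has its payroll in $\bar L$. Apply Lemma \ref{limit}.

\medskip\noindent\textbf{Part 2.} In a core outcome, hiring all of $\lambda_j$ at current wages is a bid, by convexity. So $nD_j=\Pi_j\le D_j$, and $D_j=\Pi_j=0$. Lemma \ref{limit}, applied to a constant sequence, shows that $\lambda$ is a tax equilibrium.

Conversely, suppose an outcome's allocation is a tax equilibrium. In any bid, $v_j\le c_{jg}(u+d_j)\le c_{jg}(w)$ almost everywhere, so its profit is at most zero by (T2). Hence $D_j=0$, and no firm earns positive profit. By (T1) and (T3), $\Pi_j=0$. So every firm earns exactly $D_j$, and the outcome is in the core. Dividing a tax equilibrium equally among the firms gives an outcome, so the core is nonempty by Part 1.

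\medskip\noindent\textbf{Part 1.} Condition (T2) holds for $L$ if and only if it holds for $\bar L$, so we may assume that $L$ is convex. It suffices to find, for each finitely supported $\rho$, an allocation with legal payrolls, $\Pi\ge0$, and $D_j=0$ for all $j$. Indeed, any $\rho$ is a limit of finitely supported distributions, and Lemma \ref{limit} then applies. So let $\rho$ have finite support $X_0$, with masses $\rho_x>0$.

I use the following theorem of Fan (1972). Let $K$ be a nonempty compact convex subset of a Hausdorff topological vector space. Let $f:K\times K\to\R$ be lower semicontinuous in its first argument and concave in its second, with $f(\lambda,\lambda)\le0$ for all $\lambda$. Then some $\lambda\in K$ satisfies $f(\lambda,\lambda')\le0$ for all $\lambda'\in K$.

\smallskip\noindent\emph{Step 1: a penalized economy.} Put $C=2(1+\bar v)$. Let $K$ be the set of tuples $\lambda=(\lambda_j)$ of workforces with types in $X_0$ and legal payrolls, such that $\sum_j\int(1+w)\,d\lambda_j\le C$. No limit on the supply of workers is imposed. The set $K$ is convex and contains $0$. It is compact by Prokhorov's theorem and (R3).

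Let $\tau^\lambda_x$ be the measure of payoffs $w-d_j$ given to type $x$, summed over $j$. For $h>0$, let $\phi_h(y)=\min\{1,(1+y/h)_+\}$, and define
\begin{align*}
p^\lambda_x(u)&=\frac1h\Big(\int\phi_h(u'-u)\,\tau^\lambda_x(du')-\rho_x\Big)_+,\\
\Phi(\lambda,\lambda')&=\sum_j\int\big[v_j-w-p_x^\lambda(w-d_j)\big]\,d\lambda'_j .
\end{align*}
The penalty $p^\lambda_x(u)$ is positive when the jobs giving type $x$ about $u$ or more outnumber the workers of that type.

The translates of $\phi_h$ are uniformly bounded and uniformly Lipschitz. Hence $p^\lambda_x$ is bounded and continuous, and it depends continuously on $\lambda$ in the supremum norm. It follows that $f(\lambda,\lambda')=\Phi(\lambda,\lambda')-\Phi(\lambda,\lambda)$ is lower semicontinuous in $\lambda$. It is affine in $\lambda'$. By Fan's theorem, there is $\lambda^h\in K$ that maximizes $\Phi(\lambda^h,\cdot)$ on $K$. In particular, $\Phi(\lambda^h,\lambda^h)\ge0$, so $\lambda^h$ has nonnegative total profit.

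\smallskip\noindent\emph{Step 2: the bound $C$ is slack.} Let $e_x=(|\tau_x^{\lambda^h}|-\rho_x)_+$ be the excess hiring of type $x$. Order the jobs of type $x$ by decreasing payoff. Since $\phi_h=1$ on $[0,\infty)$, the job at position $s$ bears a penalty of at least $(s-\rho_x)_+/h$. So the total penalty on type $x$ is at least $e_x^2/(2h)$. From $\Phi(\lambda^h,\lambda^h)\ge0$,
\[
\sum_j\int w\,d\lambda^h_j+\sum_x\frac{e_x^2}{2h}\le\bar v\sum_j|\lambda_j^h|\le\bar vC .
\]
Thus $e_x\to0$ as $h\to0$. Moreover, $\sum_j\int(1+w)\,d\lambda^h_j\le(1+\bar v)(1+\sum_xe_x)<C$ for small $h$.

Let $\lambda'$ be any tuple of workforces with types in $X_0$ and legal payrolls. Then $\lambda^h+\varepsilon\lambda'\in K$ for small $\varepsilon>0$, and so
\begin{equation}\label{vi}
\Phi(\lambda^h,\lambda')\le0 .
\end{equation}

\smallskip\noindent\emph{Step 3: removing the penalty.} Pass to a sequence $h\to0$ along which $\lambda^h\to\lambda\in K$. Since $e_x\to0$, the limit is an allocation, and it has $\Pi\ge0$. Let $\sigma$ be its payoff distribution, and let $\underline u_x$ be the essential infimum of the payoff of type $x$ under $\sigma$. For any $\varepsilon>0$,
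\[
\limsup_h\tau_x^{\lambda^h}\big([\underline u_x+\varepsilon/2,\infty)\big)\le\tau_x^\lambda\big([\underline u_x+\varepsilon/2,\infty)\big)<\rho_x .
\]
As $\phi_h$ vanishes on $(-\infty,-h]$, for small $h$ we have $p_x^{\lambda^h}(u)=0$ for all $x\in X_0$ and all $u\ge\underline u_x+\varepsilon$.

Any bid against $\sigma$ gives type $x$ a payoff of at least $\underline u_x$. Raising its wages by $\varepsilon$ therefore gives a workforce that is legal and bears no penalty. By \eqref{vi}, this workforce earns at most zero, so the original bid earns at most $\varepsilon$. Hence $D_j(\sigma)=0$ for all $j$. \qed

\subsection*{Proof of Theorem \ref{t3}}

\textbf{Part 2.} Take a tax equilibrium with total payroll $(m_g\nu)_g$. Every group has unemployment rate $q_0=1-|\nu|$. Let $W$ be the quantile function of $\nu+q_0\delta_0$.

By (T1), the employed members of $g$ have $v=c_g(w)$. Their pairs $(v,w)$ are therefore distributed as $(c_g(W(q)),W(q))$, with $q$ ranging over $(q_0,1)$. The unemployed have $w=0$ and $v\le c_g(0)$, so they are no more productive than the employed. Since $c_g\circ W$ is nondecreasing, the pair $(v,w)$ in group $g$ is distributed as $(Q_g(q),W(q))$, with the unemployed at $q<q_0$. Also $Q_g(q)\le c_g(W(q))$ for almost every $q$.

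Applying (T2) to the flat representative payroll at wage $w$ gives $\sum_gm_gc_g(w)\le w$. Hence $\bar Q\le W$ almost everywhere. Total profit is $\int_{q_0}^1(\bar Q-W)\,dq$, and it is zero by (T1) and (T3). So $W=\bar Q$ almost everywhere on $(q_0,1)$. On $(0,q_0)$ we have $W=0$, so $\bar Q=W$ there too.

\medskip\noindent\textbf{Part 1.} By Theorem \ref{t2} and Part 2, the core is nonempty and every core outcome pays rank-average wages. In particular, $D(\sigma)=0$ for the rank-average distribution $\sigma$.

Conversely, take any outcome with this $\sigma$. Since $\bar Q(q)=0$ implies $Q_g(q)=0$, almost all workers with $w=0$ have $v=0$, and so $\ell=0$. Every group's average pay is $\int\bar Q=\E[v]$, so $\Pi=0$ by \eqref{acct}. No firm earns more than $D(\sigma)=0$. Hence all earn zero, and the outcome is in the core.

\medskip\noindent\textbf{Part 3.} Let $\mu\in L$ have bounded wages. By (R1), we may scale it so that $|\mu_g|\le m_g$ for all $g$. Consider the homogeneous market in which productivity in group $g$ has distribution $(\mu_g+(m_g-|\mu_g|)\delta_0)/m_g$. Let each firm hire $1/n$ of the workers described by $\mu$ at $w=v$, leaving the rest unemployed. Each firm's payroll $\mu/n$ is legal. Every worker's payoff equals her productivity, so no bid earns positive profit. This is a core outcome with total payroll $\mu$, so $\mu$ satisfies parity. \qed

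\subsection*{Proof of Corollary \ref{c1}}

Every payroll in $L^\circ$ satisfies parity. The first two claims follow from this, from Part 3 of Theorem \ref{t2}, and from Part 2 of Theorem \ref{t3}.

Under the density assumption, $\bar Q$ is continuous and strictly increasing on $[0,1]$. Extend it with slope one beyond $1$. For $\pi>0$, define $0=r_0<r_1<\dots<r_n$ by
\[
\int_{r_{i-1}}^{r_i}\big(\bar Q(q)-\bar Q(r_{i-1})\big)\,dq=\pi .
\]
Then $r_n$ is continuous in $\pi$, tends to $0$ as $\pi\to0$, and is unbounded as $\pi\to\infty$. Choose $\pi$ with $r_n=1$. Let firm $i$ hire ranks $(r_{i-1},r_i]$ of every group at wage $\bar Q(r_{i-1})$. It earns $\pi$.

A bid hires the same fraction $y$ of each group at one wage $w$. Let $i\le n$ be the largest index with $\bar Q(r_{i-1})\le w$. All recruits have rank at most $r_i$, so the bid earns at most
\[
\int_{r_i-y}^{r_i}(\bar Q(q)-w)\,dq\le\int_0^{r_i}\big(\bar Q(q)-\bar Q(r_{i-1})\big)_+\,dq=\pi .
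\]
The outcome is therefore in the core. \qed

\subsection*{Proof of Theorem \ref{t4}}

\noindent\textbf{Step 1: best responses.} Fix any finite measurable $\Lambda\ge b$. Define the \emph{position} of worker $(g,q)$ as $s=\int_q^1dr/\Lambda(g,r)$. As $q$ falls from $1$ to $0$, it rises continuously and strictly from $0$ to some $S_g\le1/b$. Let $q_g(s)$ be the inverse map and $y_g(s)=Q_g(q_g(s))$. Since $F_g$ is atomless, $y_g$ is positive and strictly decreasing on $(0,S_g)$. Put $S=\min_gS_g$, and $\bar y=\sum_gm_gy_g$ on $(0,S)$.

The change of variables turns $dq/\Lambda(g,q)$ into $ds$. By \eqref{pay}, an offer rule $\omega$ satisfies parity if and only if the measures $\int_0^{S_g}\omega(\cdot\mid g,q_g(s))\,ds$ have a common restriction $\nu$ to $(0,\infty)$. In that case $|\nu|\le S$. Let
\[
W(s)=\inf\{r\ge0:\nu((r,\infty))\le s\},
\]
which is nonincreasing and vanishes for $s\ge S$. The wage bill of a type-$j$ firm is $a_j\int_0^SW^{1+\eta}\,ds$.

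For $r>0$, let $p_{g,r}(s)$ be the probability that the member of $g$ at position $s$ is offered more than $r$. Both $p_{g,r}$ and the indicator of the initial interval $\{W>r\}$ take values in $[0,1]$ and integrate to $\nu((r,\infty))$. As $y_g$ is strictly decreasing,
\[
\int_0^{S_g} y_g\,p_{g,r}\,ds\le\int_0^{S_g} y_g\,\mathbf 1\{W>r\}\,ds,
\]
with equality only if $p_{g,r}=\mathbf 1\{W>r\}$ almost everywhere. Integrate against $\eta r^{\eta-1}dr$, multiply by $m_ga_jz_j$, and sum over $g$. The left side becomes the firm's output. So its profit is at most
\[
a_j\int_0^S\big(z_j\bar y(s)-W(s)\big)W(s)^\eta\,ds,
\]
with equality only if almost every worker at position $s$ is offered $W(s)$ with probability one.

The integrand is uniquely maximized at $W(s)=\kappa z_j\bar y(s)$. Offering this wage at each position $s<S$, and zero at later positions, satisfies parity and attains the maximum. It is therefore the unique best response.

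\medskip\noindent\textbf{Step 2: equilibrium.} Let $\Gamma=\sum_ja_j(\kappa z_j)^\eta$. In any equilibrium, Step 1 and \eqref{index} give $\Lambda(g,q_g(s))=b+\Gamma\bar y(s)^\eta$ for almost every $s<S$. Reversing the change of variables,
\[
1-q_g(s)=\int_0^s\big(b+\Gamma\bar y(s')^\eta\big)\,ds'\qquad\text{for }s\le S .
\]
The right side does not depend on $g$, so all the maps $q_g$ agree on $[0,S]$. One of them reaches $0$ at $S$, so all do, and $S_g=S$ for every $g$. Hence $\bar y(s)=\bar Q(q_g(s))$, and worker $(g,q)$ is offered $\kappa z_j\bar Q(q)$.

Conversely, these offers give $\Lambda(g,q)=b+\Gamma\bar Q(q)^\eta$, which does not depend on $g$. For this $\Lambda$, the maps $q_g$ coincide, and Step 1 shows that the offers are best responses. \qed

\end{document}
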